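\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\co{\colon\thinspace}
\newcommand\Mod{\operatorname{Mod}}

\begin{document}
\title{Kirby calculus for framed links in a normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro and Widmer found a Kirby calculus for rationally null-homologous framed links in a $3$--manifold $M$. We give a calculus for the framed links whose components lie in an arbitrary normal subgroup $N$ of $\pi_1M$. It consists of handle-slides and braid moves, which insert or delete a relation among Dehn twists of a holed disk. There is a refinement to admissible links. If $\pi_1M/N$ is free nilpotent, finitely many relations suffice, and they depend only on the class. In contrast, for each term of the rational lower central series beyond the one treated by Habiro and Widmer, no set of moves of bounded genus works for all $M$.
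\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kirby calculus and normal subgroups}

Throughout, $M$ is a compact, connected, oriented $3$--manifold, possibly with boundary. For a framed link $L$ in $M$, we write $M_L$ for the result of surgery and $W_L$ for its trace. Kirby \cite{Kirby} showed that stabilizations and handle-slides connect any two framed links in $S^3$ with the same result of surgery. In a general $M$ one also needs the $K_3$--move, which adds or deletes a framed knot together with a $0$--framed meridian \cite{FR,Roberts}.

One often wants to restrict the homotopy classes of the components, as in the surgery equivalence relations of Cochran, Gerges and Orr \cite{CGO}. Fix a normal subgroup $N$ of $\pi_1M$ and put $G=\pi_1M/N$. An \emph{$N$--link} is a framed link all of whose components represent elements of $N$. A \emph{$K_3(N)$--move} is a $K_3$--move along a knot in $N$. For an $N$--link $L$, the natural map $M\to K(G,1)$ extends over $W_L$ and gives a map $\rho_L\co M_L\to K(G,1)$. A \emph{$G$--diffeomorphism} is an orientation-preserving diffeomorphism $h\co M_L\to M_{L'}$ that is the identity on $\partial M$ and satisfies $\rho_{L'}h\simeq\rho_L$ relative to $\partial M$. In this language the main theorem of Habiro and Widmer reads as follows.

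\begin{theorem}[{\cite[Theorems 1.1 and 8.5]{HW}}]\label{HWmain}
Let $N$ be the kernel of $\pi_1M\to H_1(M;\Q)$. Two $N$--links have $G$--diffeomorphic results of surgery if and only if they are connected by stabilizations, handle-slides, $K_3(N)$--moves and IHX-moves.
\end{theorem}

The IHX-move inserts one fixed link in a handlebody of genus $4$. For general $N$, there is an existence statement \cite[Theorem 5.5]{HW}. To use it, one must find generators of $H_4(G)$, represent them by $4$--manifolds, and extract links from handle decompositions. The moves are identified in \cite{HW} when $G$ is free abelian. Our purpose is to give one combinatorial family of moves that works for every $M$ and every $N$, and to show that no finite family does.

\subsection{Kirby calculus with braid moves}

A \emph{holed disk} $D$ is a disk in the plane with $n\ge0$ open disks removed. Its mapping class group relative to the boundary, $\Mod(D)$, is the framed pure braid group. Let $t_c$ be the right-handed Dehn twist along a simple closed curve $c$. A \emph{word} $w$ on $D$ is a sequence of such curves $c_1,\dots,c_m$ with signs $\epsilon_1,\dots,\epsilon_m$. It is a \emph{relation} if
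\[
[w]:=t_{c_m}^{\epsilon_m}\cdots t_{c_1}^{\epsilon_1}
\]
is trivial in $\Mod(D)$. This can be checked by a computation in a free group. Let $K_w\subset D\times I$, where $I=[0,1]$, be the link with components $c_j\times\{j/(m+1)\}$, framed by $-\epsilon_j$ relative to the level surfaces.

A \emph{braid move} on $N$--links is a move
\[
L\longleftrightarrow L\cup f(K_w),
\]
where $w$ is a relation, $f\co D\times I\to M\setminus L$ is an orientation-preserving embedding, and $f(K_w)$ is an $N$--link. The relation $t_c^{\pm1}=1$ on a disk gives a stabilization. The relation $t_ct_c^{-1}=1$ on an annulus gives a \emph{pair move}. Our first result is the following.

\begin{theorem}\label{main}
Let $N$ be any normal subgroup of $\pi_1M$. For $N$--links $L$ and $L'$, the two conditions below are equivalent.
\begin{enumerate}
\item $L$ and $L'$ are connected by handle-slides and braid moves.
\item $M_L$ and $M_{L'}$ are $G$--diffeomorphic.
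\end{enumerate}
In \textup{(i)}, all the braid moves but one may be taken to be stabilizations or pair moves.
\end{theorem}

The main point is that every class in the fourth homology of every group comes from a relation on a holed disk (Theorem \ref{realize}). The closest earlier result is due to Etnyre and Fuller \cite{EF}, who split a closed $4$--manifold into two achiral Lefschetz fibrations with the same boundary open book. Together with \cite{HW}, this gives a version of Theorem \ref{main} with relations on surfaces of all genera. They match the open books by Giroux's stabilization theorem, which does not keep the pages planar. We use instead a factorization theorem for pure braids (Theorem \ref{factor}).

\subsection{Kirby calculus for admissible $N$--links}

A framed link is \emph{admissible} if its components are null-homologous and its linking matrix is diagonal with entries $\pm1$. A \emph{band-slide} consists of two handle-slides that cancel algebraically \cite{H}. An \emph{admissible braid move} is a move $L\leftrightarrow L\cup K$ between admissible $N$--links, where $K$ is obtained from the link $f(K_w)$ of a braid move by handle-slides inside $f(D\times I)$. The calculus for admissible links in \cite[Theorem 1.4]{HW} assumes that $H_1M$ is free and that $N$ is the commutator subgroup. Our second result needs neither assumption.

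\begin{theorem}\label{adm}
Let $N\subset[\pi_1M,\pi_1M]$ be normal in $\pi_1M$. For admissible $N$--links $L$ and $L'$, the two conditions below are equivalent.
\begin{enumerate}
\item $L$ and $L'$ are connected by band-slides and admissible braid moves.
\item $M_L$ and $M_{L'}$ are $G$--diffeomorphic.
\end{enumerate}
If $H_1M$ is free abelian, one can take $K=f(K_w)$ in every admissible braid move.
\end{theorem}

\subsection{Finite sets of moves}

Let $\Gamma_k$ denote the lower central series, with $\Gamma_2$ the commutator subgroup. Let $\Gamma_k^\Q$ be the subgroup of elements having a positive power in $\Gamma_k$. Theorem \ref{HWmain} is the case $N=\Gamma_2^\Q\pi_1M$, and it uses finitely many types of moves. This finiteness persists for all $k$ when the quotient is free nilpotent, as it is for handlebodies.

\begin{theorem}\label{finite}
For each $k\ge2$ there is a relation $w_k$ with the following property. Whenever $G\cong F/\Gamma_kF$ with $F$ free, two $N$--links with $G$--diffeomorphic results of surgery are connected by stabilizations, handle-slides, $K_3(N)$--moves and braid moves with the relation $w_k$.
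\end{theorem}

We prove the existence of $w_k$ without writing it out. For $k=3$ we show that it is enough to add to the IHX-move a single move, which comes from an explicit $4$--manifold (Proposition \ref{classtwo}).

Without freeness, finiteness fails for every $k\ge3$. Say that two $N$--links $L,L'$ differ by a \emph{move of genus at most $d$} if there is a handlebody $V\subset M$ of genus at most $d$ such that the links miss $\partial V$, agree outside $V$, and give $G$--diffeomorphic results $V_{L\cap V}$ and $V_{L'\cap V}$. All the moves in Theorem \ref{HWmain} have genus at most $4$.

\begin{theorem}\label{nogo}
For all $k\ge3$ and $d\ge1$ there is a $3$--manifold $M$ with the following property. For each normal subgroup $N$ with $\Gamma_k\pi_1M\subset N\subset\Gamma_k^\Q\pi_1M$, there are two $N$--links that differ by one braid move but are not connected by isotopies and moves of genus at most $d$.
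\end{theorem}

In particular, the number of holes in Theorem \ref{main} cannot be bounded. Finally, we determine the closed manifolds for which Theorem \ref{HWmain} holds with fewer moves.

\begin{theorem}\label{closed}
Let $M$ be closed. The IHX-moves can be left out of Theorem \ref{HWmain} if and only if either $b_1(M)\le3$, or $b_1(M)=4$ and $\langle x\cup y\cup z,[M]\rangle=1$ for some $x,y,z\in H^1(M;\Z)$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{s2} recalls the obstruction theory of \cite{HW} and applies it to words. Sections \ref{s3} and \ref{s4} contain the two ingredients of the proof of Theorem \ref{main}, which is completed in Section \ref{s5}. Sections \ref{s6} and \ref{s7} prove Theorems \ref{adm} and \ref{finite}. Section \ref{s8} proves Theorems \ref{nogo} and \ref{closed}.

\section{The obstruction class of a braid move}\label{s2}

\subsection{The obstruction class}

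Let $h\co M_L\to M_{L'}$ be a $G$--diffeomorphism. The homotopy $\rho_{L'}h\simeq\rho_L$ is unique up to deformation if $\partial M\ne\emptyset$. If $M$ is closed, we regard its deformation class as part of $h$. This amounts to choosing an equivariant lift of $h$ to the $G$--covers. The closed $4$--manifold $W_L\cup_\partial(-W_{L'})$, glued using $h$, now maps to $K(G,1)$. Let $\eta(h)\in H_4(G)$ be the image of its fundamental class.

The class $\eta(h)$ is invariant under isotopy of $h$. The next two properties follow by cancelling common parts of cycles; compare \cite[Sections 4 and 5]{HW}.
\begin{itemize}
\item \emph{Additivity.} We have $\eta(h'h)=\eta(h')+\eta(h)$.
\item \emph{Locality.} If $h$ extends a $G$--diffeomorphism $h_V\co V_{L\cap V}\to V_{L'\cap V}$ by the identity, then $\eta(h)=\eta(h_V)$.
\end{itemize}

Stabilizations, handle-slides and $K_3(N)$--moves generate \emph{$\delta(N)$--equivalence}. We use the following extension of a theorem of Fenn and Rourke \cite{FR}; see also \cite{HW0}.

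\begin{theorem}[{\cite[Theorems 2.1 and 3.3]{HW}}]\label{obstruction}
Two $N$--links $L,L'$ are $\delta(N)$--equivalent if and only if some $G$--diffeomorphism $h\co M_L\to M_{L'}$ has $\eta(h)=0$. If, in addition, each of $L$ and $L'$ normally generates $N$, then no $K_3(N)$--move is needed.
\end{theorem}

This is stated in \cite{HW} for $\partial M\neq\emptyset$. If $M$ is closed, isotope $h$ to be the identity on a ball. The track of the homotopy on this ball is an element of $G$. Since $\pi_1M_{L'}\to G$ is onto, we can cancel it by a further isotopy that carries the ball around a loop. Removing the ball reduces the closed case to the bounded one.

\subsection{Realizations}

Following \cite[Section 5]{HW}, a \emph{realization} consists of a handlebody $V$, a framed link $K\subset V$, a diffeomorphism $h_V\co V_K\to V$ relative to the boundary, and a homomorphism $\rho\co\pi_1V\to G$ killing the components of $K$. Since $\pi_1\partial V\to\pi_1V$ is onto, $h_V$ is a $G$--diffeomorphism. We call $\eta(h_V)$ the \emph{class} of the realization.

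As $\pi_1V$ is free, for any $N$--link $L$ there is an orientation-preserving embedding $f\co V\to M\setminus L$ inducing $\rho$. The associated move is $L\leftrightarrow L\cup f(K)$. By locality, the induced $G$--diffeomorphism $M_{L\cup f(K)}\to M_L$ has obstruction $\eta(h_V)$. Additivity and Theorem \ref{obstruction} give the following.

\begin{corollary}[{\cite[Theorem 5.5]{HW}}]\label{generate}
Suppose that the classes of a set of realizations generate $H_4(G)$. Then their moves and $\delta(N)$--equivalence connect any two $N$--links with $G$--diffeomorphic results of surgery.
\end{corollary}

The IHX-link realizes a generator of $H_4(\Z^4)$ \cite[Proposition 8.2]{HW}. Hence IHX-moves realize, up to sign, all classes represented by maps of $T^4$.

\subsection{The $4$--manifolds of a word}

For a word $w$ on $D$, let $Y_w$ be the trace of surgery on $K_w\subset D\times I$. It is the achiral Lefschetz fibration over $D^2$ with fiber $D$ and vanishing cycles $c_j$ \cite[Chapter 8]{GS}. Its boundary is the open book with page $D$ and monodromy $[w]$. A Kirby diagram of $Y_w$ consists of $K_w$ and one dotted circle running vertically through each hole, closed up trivially.

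Surgery on a component of $K_w$ amounts to cutting along its level and regluing by $t_{c_j}^{\epsilon_j}$. So for a relation $w$ we have $(D\times I)_{K_w}\cong D\times I$ relative to the boundary. Each $\rho\co\pi_1D\to G$ killing the $c_j$ thus gives a realization. Its class, denoted $\alpha(w,\rho)$, is represented by
\[
X_w=Y_w\cup_\partial(-Y_\emptyset).
\]

Let $\bar u$ be the word $u$ with its order and signs reversed. If $[w]=[u]$, then the concatenation $w\bar u$ is a relation, and
\begin{equation}\label{glue}
X_{w\bar u}\cong Y_w\cup_\partial(-Y_u).
\end{equation}
Indeed, both sides are obtained by attaching $\partial D\times B^3$ to the achiral Lefschetz fibration over $S^2$ given by $w\bar u$.

\subsection{Longitudes}

Orient all simple closed curves in $D$ counterclockwise. Let $e_i\in H_1D$ be the class of the $i$th hole, so that $[c]$ is the sum of the $e_i$ over the holes enclosed by $c$. Choose arcs $a_i$ from a base point on the outer boundary to the holes, disjoint except at the base point. The \emph{longitudes} of $\phi\in\Mod(D)$ are the loops $\ell_i(\phi)=\phi(a_i)a_i^{-1}$. The fundamental group of the open book with monodromy $\phi$ is the quotient of $\pi_1D$ by these loops.

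Let $S(\phi)$ be the integer matrix whose $i$th column is $[\ell_i(\phi)]\in H_1D$. Since $\Mod(D)$ acts trivially on $H_1D$, the map $S$ is additive, and
\begin{equation}\label{S}
S(t_c)=[c]\,[c]^{t}.
\end{equation}
For a homomorphism $\sigma\co\pi_1D\to F$, define
\[
\kappa_\sigma\co\Mod(D)\to H_1F,\qquad \kappa_\sigma(\phi)=\sum_iS(\phi)_{ii}\,\sigma_*(e_i).
\]
The entries of $[c]$ are $0$ and $1$, so $\kappa_\sigma(t_c)=\sigma_*[c]$.

\section{Planar fibrations on $2$--handlebodies}\label{s3}

Harer showed that every $2$--handlebody is an achiral Lefschetz fibration over the disk; see the account in \cite{EF}. We need planar fibers. The last step of our proof, which trades pure braid generators for holes, is related to Onaran's construction of planar open books \cite{Onaran}.

\begin{proposition}\label{planar}
Let $Y$ be a compact oriented $4$--manifold built from one $0$--handle and handles of index $1$ and $2$. Then $Y\cong Y_w$ for a word $w$ on a holed disk.
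\end{proposition}

\subsection{Splitting a $2$--handle}

Take a Kirby diagram of $Y$ whose dotted circles bound small disjoint disks. Attach to a framed component $K$ a band that misses the rest of the diagram and these disks. Suppose that band surgery turns $K$ into two components $K',K''$. \emph{Splitting} replaces $K$ by $K'\cup K''$ and a small dotted circle around the band.

For suitable framings, splitting does not change the $4$--manifold. To see this, slide $K'$ over $K''$ across the band, and cancel $K''$ against the new dotted circle. This recovers $K$, and its framing can be prescribed by choosing that of $K'$.

We use cylindrical coordinates $(r,\theta,z)$, and call the half-planes of constant $\theta$ \emph{pages}.

\begin{lemma}\label{pure}
$Y$ has a diagram whose framed components form a closed pure braid around the $z$--axis and whose dotted circles lie in distinct pages.
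\end{lemma}

\begin{proof}
Orient the framed components and coorient the disks. Suppose that $K$ crosses a disk negatively. Split $K$ along a band that runs around the rim of the disk, from just before this crossing to just after it. The small component $K''$ crosses the old disk once and the new disk once. Reverse its orientation. It then crosses the old disk positively, and crosses the new disk in the same direction as $K'$, which we declare positive. In this way all the crossings become positive.

Place the disks in distinct pages, cooriented by $\theta$. Apply Alexander's braiding procedure, which throws backward arcs over or under the whole diagram. It need not move the disks or the short forward arcs through them. The framed components now form a closed braid.

Let $K$ be a component with winding number $b\ge2$. Choose $b+1$ points on $K$, away from the disks, that divide it into arcs of angular length less than $2\pi$. Make a small zigzag at each point. Now $K$ consists of $b+1$ forward arcs, still of angular length less than $2\pi$, and $b+1$ short backward arcs. For each forward arc $A$, of angular length $|A|$, attach a thin band from its end to its beginning, along which $\theta$ increases monotonically by $2\pi-|A|$. Split along all these bands, placing the new dotted circles in pages. The forward arcs close up to $b+1$ monotone circles of winding number $1$. The remaining circle runs monotonically backward, with winding number $b-(b+1)=-1$. Do this for every component and forget the orientations.
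\end{proof}

\subsection{Proof of Proposition \ref{planar}}

Suppose the braid of Lemma \ref{pure} has $m$ strands, with standard positions $(r,z)=(1,i)$. For $J\subset\{1,\dots,m\}$ define a curve $d_J$ in a page as follows. It rises monotonically from $(2,0)$ to $(2,m+1)$ within $r\le2$, crossing $z=i$ at $r=1/2$ if $i\in J$ and at $r=2$ otherwise. It returns along the other three sides of the rectangle $[2,3]\times[0,m+1]$. Thus it encloses exactly the strands in $J$.

Any curve enclosing these strands is carried to $d_J$ by a pure braid, so we may assume that every dotted circle is some $d_J$. The framed pure braid group is generated by the full twists along the $d_J$ with $|J|\le2$. Hence the framed components are obtained from the $(-1)$--framed circles $K_i=\{r=1,z=i\}$ by inserting such twists between the dotted circles.

Replace each twist by a dotted copy of $d_J$ with a $\pm1$--framed meridian. With the right sign this preserves $Y$: sliding the strands over the meridian restores the twist and leaves a cancelling pair.

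Finally, straighten the rising arcs of all the dotted circles to $r=2$, by an isotopy that preserves $z$. Each $K_i$ becomes a simple closed curve in a horizontal disk $\{r\le5/2\}$. The dotted circles become vertical strands through these disks, closed up trivially. The meridians can be taken horizontal too, and all the framings are $\pm1$. This is the diagram of some $Y_w$. \qed

\section{Factorization of pure braids over a free group}\label{s4}

This section proves the following theorem.

\begin{theorem}\label{factor}
Let $F$ be a finitely generated free group, and let $\phi\in\Mod(D)$. Suppose that $\sigma\co\pi_1D\to F$ kills the longitudes of $\phi$ and that $\kappa_\sigma(\phi)=0$. Then there are a holed disk $D'$, obtained from $D$ by attaching $1$--handles, and an extension $\sigma'\co\pi_1D'\to F$ of $\sigma$, such that $\phi$ is a product in $\Mod(D')$ of twists $t_c^{\pm1}$ with $\sigma'(c)=1$.
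\end{theorem}

Here $\phi$ is extended by the identity. Since twists generate $\Mod(D)$, we may assume $F\neq1$.

\subsection{The cyclic case}

\begin{lemma}\label{cyclic}
Let $\Delta$ be a holed disk, and let $\sigma\co\pi_1\Delta\to\Z$ send each hole to $\pm1$, each sign occurring at least twice. If $\sigma$ kills the longitudes of $\phi\in\Mod(\Delta)$ and $\kappa_\sigma(\phi)=0$, then $\phi$ lies in the subgroup $T$ generated by the $t_c$ with $\sigma(c)=0$.
\end{lemma}

\begin{proof}
The subgroup $T$ is normal. Arrange the holes on a circle, with the positive ones consecutive. Write $t_i,t_{ij},\dots$ for the twists along the convex curves enclosing the indicated holes. The group $\Mod(\Delta)$ is generated by the central elements $t_i$ and by the $t_{ij}$.

Let $i,j$ be distinct positive holes and $k,l$ distinct negative holes. By the generalized lantern relation, $t_{ijkl}(t_it_jt_kt_l)^2$ is the product, in a suitable order, of the six twists around pairs of these holes. The four mixed pairs give elements of $T$, as does $t_{ijkl}$. So in $\Mod(\Delta)/T$ we have
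\[
t_{ij}(t_it_j)^{-2}=\bigl(t_{kl}(t_kt_l)^{-2}\bigr)^{-1}.
\]
Both sides therefore equal one element $a$, independent of the indices. The quotient is generated by $a$ and the central elements $t_i$.

By \eqref{S}, the homomorphism $\psi\mapsto\bigl((\sigma(\ell_i(\psi)))_i,\kappa_\sigma(\psi)\bigr)$ sends $t_c$ to $\sigma(c)([c],1)\in H_1\Delta\oplus\Z$, so it kills $T$. It sends $t_i$ to $\pm(e_i,1)$ and $a$ to $(0,-2)$. These vectors are linearly independent. Hence its kernel is exactly $T$.
\end{proof}

\subsection{Pictures without circles}

Fix a basis of $F$, and let $R$ be the corresponding wedge of circles. A \emph{picture} in $D$ is a properly embedded, cooriented $1$--manifold whose components are labelled by basis elements. A generic map $D\to R$ gives a picture, the preimage of the midpoints of the circles. The map is recovered up to homotopy by reading words along transverse paths.

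Call two pictures with the same boundary \emph{equivalent} if their maps are homotopic relative to $\partial D$. By transversality and Morse theory, equivalent pictures are connected by isotopies, births and deaths of small circles, and saddle moves respecting labels and coorientations.

The next lemma removes the circles from such a sequence. Its idea is that of the finger moves with which Ito and Kawamuro remove circles from open book foliations \cite{IK}.

\begin{lemma}\label{circles}
Let $P$ and $P'$ be equivalent pictures without circles. Attach an external collar to $\partial D$, and extend both pictures across it as products. There is a picture $\Phi$ in the collar, consisting of boundary-parallel arcs, such that $P\cup\Phi$ and $P'\cup\Phi$ are connected by isotopies and saddle moves through pictures without circles.
\end{lemma}

\begin{proof}
A \emph{slit} for a picture $Q$ is an embedded arc $\gamma$ from $\partial D$ to an interior point, transverse to $Q$, with its ends off $Q$. It is \emph{full} if it meets every circle of $Q$. Its \emph{flap} is a nested family of small boundary-parallel arcs in the collar near its initial point, one for each point of $\gamma\cap Q$.

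To \emph{cut} $Q$ along $\gamma$, push the outermost arc of the flap along $\gamma$ to the first point of $\gamma\cap Q$, and do a saddle move there. Then push the next arc through the resulting gap to the second point, and so on. The labels and coorientations of the flap are chosen to allow this. Each saddle joins an arc to a different component, so it creates no circle. At the end, all circles meeting $\gamma$ have disappeared. We will use finitely many slits, with distinct initial points, and let $\Phi$ be the union of their flaps.

\emph{Claim: the cuts of $Q$ along two full slits $\gamma,\gamma'$ are connected through pictures without circles.} If the slits are disjoint, start from the cut along $\gamma$, cut also along $\gamma'$, and then undo the first cut. One of the cuts is complete at each stage, so no circle appears. Otherwise make the slits transverse, and take the intersection point nearest the interior end of $\gamma$. Take a parallel copy of $\gamma'$ on the side facing that end, and push it along $\gamma$ past the end. The result is a full slit that is disjoint from $\gamma'$ and meets $\gamma$ in fewer points. The claim follows by induction.

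Now take a sequence of births, deaths and saddles, each supported in a disk, from $P$ to a picture isotopic to $P'$. For a saddle, choose a slit that misses its disk and is full both before and after the move. The two cut pictures have no circles and differ by the same saddle.

For a birth or death, choose a slit that is full for the smaller picture, enters the disk of the move once, and ends inside the small circle, crossing it once. Use the flap for the larger picture. Cutting the smaller picture leaves the innermost arc unused. Cutting the larger one merges that arc with the small circle. The two results are isotopic.

The claim joins consecutive steps. The first and last pictures have no circles, so they are joined to their cuts as required.
\end{proof}

\subsection{Proof of Theorem \ref{factor}}

View $D$ as a disk with bands, and represent $\sigma$ by a picture $P$ made of cocores of the bands. Since $\sigma$ kills the longitudes and the $a_i$ cut $D$ into a disk, $\phi(P)$ is equivalent to $P$. Apply Lemma \ref{circles} to $P$ and $\phi(P)$. Add further small arcs to $\Phi$ so that every boundary component contains an endpoint and every label occurs on at least two arcs.

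Enlarge the collared surface to a big disk by filling its holes and adding an outer annulus. Next to each endpoint of the picture, make a new hole in the added region, and prolong the arc to it. Call the resulting surface $D'$, and the resulting picture $A$. Each added region contains part of $\partial D'$, so $D'$ is obtained from $D$ by attaching $1$--handles. The picture $A$ defines $\sigma'$. The formula $\kappa_\sigma(t_c)=\sigma_*[c]$ shows that $\kappa_{\sigma'}(\phi)=0$.

The arcs of $A$ join the holes in pairs. The two ends of an arc labelled $x$ are holes around which one reads $x$ and $x^{-1}$; call this letter the \emph{type} of the hole. A \emph{dumbbell} is a regular neighborhood of an arc and its two holes. We have a sequence
\[
A=A_0,A_1,\dots,A_l=\phi(A)
\]
in which consecutive pictures differ, up to isotopy, by a saddle between two distinct arcs. (A saddle of an arc with itself would create a circle.)

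For each basis element $x$, choose a holed disk $\Delta_x$ containing the dumbbells labelled $x$, with the $\Delta_x$ pairwise disjoint. Parametrize the boundary of each hole, starting at the endpoint of its arc. We work in the framed braid group of $D'$, whose elements fix the outer boundary and may permute the parametrized holes. Define three subgroups.
\begin{itemize}
\item $\mathcal H$ consists of the $g$ that preserve types and for which $g(A)$ is equivalent to $A$.
\item $\mathcal T$ is generated by the $t_c$ with $\sigma'(c)=1$.
\item $\mathcal U$ consists of the elements of $\mathcal H$ supported in $\bigcup_x\Delta_x$.
\end{itemize}
Then $\mathcal T$ is a normal subgroup of $\mathcal H$, so $\mathcal T\mathcal U$ is a group. Let $D''$ be the exterior of the dumbbells. Its mapping class group is generated by twists along curves disjoint from $A$, so it maps into $\mathcal T$.

\emph{Step 1: if $g\in\mathcal H$ and $g(A)$ is isotopic to $A$, then $g\in\mathcal T\mathcal U$.} We may assume that $g$ permutes the dumbbells. Braiding the dumbbells inside the $\Delta_x$ gives elements of $\mathcal U$ that preserve $A$ and induce any permutation respecting labels. After multiplying by one of these, $g$ fixes every hole and every arc. It is then isotopic to a map supported in $D''$, and so lies in $\mathcal T$.

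\emph{Step 2: if $A'$ arises from $A$ by a saddle between distinct arcs, then $A'=g(A)$ for some $g\in\mathcal T\mathcal U$.} The band of the saddle joins two dumbbells with the same label $x$. Some $\tau\in\Mod(D'')$ carries it into $\Delta_x$. Then $\tau(A')$ agrees with $A$ outside $\Delta_x$. Inside $\Delta_x$, both pictures are systems of disjoint arcs matching the holes of type $x$ with those of type $x^{-1}$. By the classification of surfaces, $\tau(A')=u(A)$ for a type-preserving $u$ supported in $\Delta_x$. As $\tau(A')$ is equivalent to $A$, we have $u\in\mathcal U$. Take $g=\tau^{-1}u$.

\emph{Step 3.} Suppose that $A_i=g_i(A)$ with $g_i\in\mathcal T\mathcal U$. Step 2, applied to $g_i^{-1}(A_{i+1})$, gives the same conclusion for $A_{i+1}$. Thus $\phi(A)=g_l(A)$ up to isotopy, and Step 1 gives $\phi\in\mathcal T\mathcal U$. Write
\[
\phi=\tau\prod_x\phi_x,
\]
with $\tau\in\mathcal T$ and $\phi_x$ supported in $\Delta_x$. Since $\phi$ and $\tau$ are pure, $\phi_x\in\Mod(\Delta_x)$.

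By \eqref{S}, $\sigma'_*$ kills the columns of $S(\tau)$, and $\kappa_{\sigma'}(\tau)=0$. The same holds for $\phi$, and hence for $\prod\phi_x$. The contribution of $\phi_x$ to each of these quantities lies in the summand $\Z[x]$ of $H_1F$, so it vanishes separately. Thus $\phi_x$ satisfies the hypotheses of Lemma \ref{cyclic}. It follows that $\phi_x\in\mathcal T$ for all $x$, and so $\phi\in\mathcal T$. \qed

\section{Kirby calculus for $N$--links}\label{s5}

\subsection{Realizing $H_4(G)$ by relations}

\begin{theorem}\label{realize}
Let $G$ be any group and let $\alpha\in H_4(G)$. There are a relation $v$ on a holed disk and a homomorphism $\rho$ from its fundamental group to $G$, killing the curves of $v$, such that $\alpha(v,\rho)=\alpha$.
\end{theorem}

\begin{proof}
Put $B=K(G,1)$. Since $\Omega_4(B)\to H_4(B)$ is onto, $\alpha$ is represented by a closed, connected, oriented $4$--manifold $X\to B$. Choose a handle decomposition with one $0$--handle and one $4$--handle. Write $X=Y\cup_ZY'$, where $Y$ is the union of the handles of index at most $2$. Then $Y'$ deformation retracts to a wedge of circles $R$. Using a mapping cylinder, we may assume that $R\subset B$ and that $Y'$ maps into $R$. Let $F=\pi_1R$, and let $q\co F\to G$ be the induced map. We have $H_4(B)\cong H_4(B,R)$, and $(Y,Z)\to(B,R)$ represents $\alpha$.

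Consider pairs $(w,\sigma)$, where $w$ is a word on a holed disk $D$, the homomorphism $\sigma\co\pi_1D\to F$ kills the longitudes of $[w]$, and $q\sigma$ kills the curves of $w$. Such a pair defines a map $\partial Y_w\to R$ and an extension $Y_w\to B$. The extension is unique up to homotopy relative to the boundary, because $\pi_1\partial Y_w\to\pi_1Y_w$ is onto. Call the pair \emph{good} if $(Y_w,\partial Y_w)\to(B,R)$ represents $\alpha$. Proposition \ref{planar} gives a good pair with $Y_w=Y$.

We first arrange that $\kappa_\sigma([w])=0$. This step is analogous to the adjustment of rotation numbers in \cite{EF}. Let $\mu_j\in H_1Z$ be the meridian of the $j$th attaching circle. Its framing curve bounds in $Z$, so $[c_j]=\pm\mu_j$. A cocycle with value $n_j$ on the $j$th $2$--handle restricts on $Z$ to the Poincar\'e dual of $\sum n_j\mu_j$. Choose $n_j=\pm1$ so that this sum is $\sum\epsilon_j[c_j]$, and let $\xi\in H^2(Y)$ be the resulting class.

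All framings in the diagram of $Y_w$ are odd, so $\xi$ reduces to $w_2(Y)$ \cite[Section 5.7]{GS}. Like every closed oriented $4$--manifold, $X$ has an integral lift $\xi_0$ of $w_2(X)$. Hence $\xi-\xi_0|_Y=2\xi_1$ for some $\xi_1\in H^2(Y)$. Also $\xi_0|_Z=0$, since $H^2(Y')=0$. Therefore $\sum\epsilon_j[c_j]$ is twice the dual of $\xi_1|_Z$, and this dual is an integral combination of the $[c_j]$. As $\sigma(c_j)\in\ker q$, we obtain
\[
\kappa_\sigma([w])=-2[r]\quad\text{for some }r\in\ker q.
\]

Take a disk with two holes, send both holes to $r$, and consider the word $w'$ given by $t_1^2t_2^2t_{12}^{-1}$. We have
\[
S([w'])=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
So its longitudes are killed, its curves map into $\ker q$, and its value of $\kappa$ is $2[r]$. The map $(Y_{w'},\partial Y_{w'})\to(B,R)$ factors up to homotopy through a null-homotopy $(D^2,S^1)\to(B,R)$ of $r$, so it represents zero. The boundary connected sum of the two pairs is therefore good and has $\kappa=0$. Denote it again by $(w,\sigma)$.

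Now apply Theorem \ref{factor} to $[w]$. Passing from $D$ to $D'$ adds $1$--handles to $Y_w$, and they map into $R$. Hence $(w,\sigma')$ is still good. We obtain a word $u$ on $D'$ with $[u]=[w]$ whose curves are killed by $\sigma'$. Thus the map $\partial Y_u=\partial Y_w\to R$ extends to $Y_u\to R$. It follows that $Y_w\cup_\partial(-Y_u)$ represents $\alpha$ in $H_4(B,R)=H_4(B)$. By \eqref{glue}, we can take $v=w\bar u$ and $\rho=q\sigma'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We saw in Section \ref{s2} that (i) implies (ii). Conversely, let $h\co M_L\to M_{L'}$ be a $G$--diffeomorphism. By Theorem \ref{realize}, we can apply to $L$ a braid move of class $-\eta(h)$. By additivity and Theorem \ref{obstruction}, the result is $\delta(N)$--equivalent to $L'$.

It remains to express a $K_3(N)$--move. Do a pair move along its knot, and slide one component of the pair over the other across the annulus. The component that slides becomes a $0$--framed meridian. Any framing of the other component is obtained by twisting the annulus. \qed

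\section{Admissible $N$--links}\label{s6}

We prove Theorem \ref{adm}. That (i) implies (ii) follows from Theorem \ref{main}. For the converse, let $h\co M_L\to M_{L'}$ be a $G$--diffeomorphism.

\subsection{Removing the obstruction}

Choose a relation $w$ and an embedding $f\co D\times I\to M\setminus L$ that give a braid move of class $-\eta(h)$. View $f(D)$ as a disk with bands. Crossing changes and full twists of the bands do not affect the class. Choose a Seifert surface for each component of $L$. By crossing changes with $L$, arrange that every loop in $f(D)$ has algebraic intersection zero with each of these surfaces. Then all linking numbers between $L$ and $f(K_w)$ vanish.

Let $\Lambda$ be the kernel of $H_1D\to H_1M$. Linking with push-offs defines a bilinear form $\Theta$ on $\Lambda$, which is symmetric because $D$ is planar. Extend it to a rational symmetric form on $H_1D$. Let $C$ be the matrix with columns $[c_j]$, and let $E=\operatorname{diag}(\epsilon_j)$. The linking matrix of $f(K_w)$ is
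\[
-E+C^t\Theta C=-E(1-EC^t\Theta C).
\]
By \eqref{S}, we have $CEC^t=S([w])=0$. So $EC^t\Theta C$ has square zero, and the linking matrix is unimodular. Add to $w$ two curves bounding disks, with opposite signs. The matrix becomes odd and indefinite, hence diagonalizable over $\Z$. Handle-slides inside $f(D\times I)$ carry out the diagonalization, and give an admissible braid move.

If $H_1M$ is free, then $\Lambda$ is a direct summand, and the extension of $\Theta$ can be chosen integral. Twists of bands and crossing changes between bands alter $\Theta$ by the restriction of an arbitrary integral symmetric form. We can thus make $\Theta=0$ on $\Lambda$, and then $L\cup f(K_w)$ is itself admissible.

In either case, by Theorem \ref{obstruction}, we may now assume that $L$ and $L'$ are $\delta(N)$--equivalent.

\subsection{Removing $K_3(N)$--moves}

Fix a sequence of moves giving this equivalence. Let $N_0\subset N$ be the normal closure of the finitely many knots that occur in it. Apply pair moves to both $L$ and $L'$ along normal generators of $N_0$. Use $0$--framed annuli, with cores algebraically unlinked from each other and from the given link. These are admissible braid moves.

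The new links are $\delta(N_0)$--equivalent, and each normally generates $N_0$. By Theorem \ref{obstruction} for $N_0$, they are connected by stabilizations and handle-slides. We may do all the additions of unknots first and all the deletions last. So, after stabilizing, our two admissible links are connected by handle-slides alone, and have at least two components of each sign.

\subsection{Removing handle-slides}

We now use \cite[Proposition 9.6 and Lemma 9.7]{HW}, which rest on \cite{H}. They show that two such links are connected, through admissible links, by band-slides, pair moves and lantern moves. The proofs do not use any hypothesis on $H_1M$. The pair and lantern moves there replace certain sequences of handle-slides among four components, and take place in a regular neighborhood of those components and three connecting arcs. The fundamental group of this neighborhood maps into $N$. Hence all the links that occur are $N$--links.

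A lantern move replaces $f(K_u)$ by $f(K_{u'})$, where $u$ and $u'$ are the two sides of the lantern relation on a disk with three holes. Let $u$ be the side consisting of the four boundary curves. Admissibility of this side forces $\Theta(e_i,e_j)=0$ for $i\ne j$ and $\Theta(e_i,e_1+e_2+e_3)=0$, so $\Theta=0$. It also forces all curves in the holed disk to have linking number zero with the other components. Therefore
\[
f(K_u)\longrightarrow f(K_{u\bar uu'})\longrightarrow f(K_{u'})
\]
consists of two admissible braid moves: insert $\bar uu'$, then delete $u\bar u$. No handle-slides are needed in these two moves. This proves Theorem \ref{adm}. \qed

\section{Free nilpotent quotients}\label{s7}

\subsection{Proof of Theorem \ref{finite}}

Put $\nu=k-1$ and $G_n=F_n/\Gamma_kF_n$, where $F_n$ is free of rank $n$. Let $\mathfrak L_j=\Gamma_jF_n/\Gamma_{j+1}F_n$. The spectral sequences of the successive central extensions give a finite filtration of $H_4(G_n)$, invariant under endomorphisms. Its quotients are natural subquotients of the groups
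\[
\textstyle\bigwedge^{i_1}\mathfrak L_1\otimes\dots\otimes\bigwedge^{i_\nu}\mathfrak L_\nu,\qquad i_1+\dots+i_\nu=4.
\]
These groups are spanned by monomials involving at most $4\nu$ generators.

Let $\vartheta_i$ be the endomorphism that kills the $i$th generator and fixes the others. The $\vartheta_i$ act on $H_4(G_n)$ as commuting idempotents. If $|J|>4\nu$, then $\prod_{i\in J}(1-\vartheta_i)$ kills all the monomials. It is therefore nilpotent on $H_4(G_n)$, and being idempotent it is zero. Hence
\[
1=\sum_{|J|\le4\nu}\ \prod_{i\notin J}\vartheta_i\prod_{i\in J}(1-\vartheta_i)
\]
on $H_4(G_n)$. So this group is generated by the images of $H_4(G_{4\nu})$ under homomorphisms $G_{4\nu}\to G_n$.

The group $H_4(G_{4\nu})$ is finitely generated. Realize its generators by Theorem \ref{realize}, and let $w_k$ be the boundary connected sum of the resulting relations. By mapping all the summands but one trivially, $w_k$ realizes the image of any of these generators under any homomorphism to $G$. Corollary \ref{generate} completes the proof. \qed

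\subsection{Class two}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $Y_0$ be the circle bundle of Euler number $1$ over $\Sigma_2$.

\begin{proposition}\label{classtwo}
The group $H_4(F_n/\Gamma_3F_n)$ is generated by classes represented by $T^4$ and by $S^1\times Y_0$. Hence, for $k=3$, the braid moves in Theorem \ref{finite} may be replaced by IHX-moves and the moves of one relation realizing the fundamental class of $S^1\times Y_0$.
\end{proposition}

\begin{proof}
Put $A=\Z^n$ and $C=\bigwedge^2A$. The group is a central extension of $A$ by $C$, with $E^2_{p,q}=\bigwedge^pA\otimes\bigwedge^qC$. The differential $d^2$ is the Chevalley--Eilenberg differential of the free two-step nilpotent Lie ring $A\oplus C$. It is injective on $E^2_{4,0}$.

The $i$th rational homology of this Lie ring is the sum of the Schur modules of the self-conjugate partitions $\lambda$ with $|\lambda|+d(\lambda)=2i$, where $d(\lambda)$ is the length of the diagonal \cite{Sigg}. The only self-conjugate partition of $5$ is $(3,1,1)$, with $i=3$. So $E^3_{3,1}$ is a torsion group. The image of $d^2\co\bigwedge^5A\to\bigwedge^3A\otimes C$ is a direct summand, so $E^3_{3,1}=0$.

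The groups $E^2_{0,4}$ and $E^2_{1,3}$ are generated by $4$--tori. On $E^2_{2,2}$ the differential is the product $C\otimes\bigwedge^2C\to\bigwedge^3C$. Its kernel is generated by the elements $\omega\otimes(\omega\wedge z)$. This expression is quadratic in $\omega$, so we may take $\omega$ to be a product of at most two commutators. Map $\pi_1(S^1\times Y_0)$ to $F_n/\Gamma_3F_n$ by sending the surface generators to the entries of these commutators, the fiber to $\omega^{\pm1}$, and $S^1$ to $z$. By naturality of the spectral sequence, the fundamental class has leading term $\pm\omega\otimes(\omega\wedge z)$. The last assertion follows from Theorem \ref{realize} and Corollary \ref{generate}.
\end{proof}

\section{Moves that cannot be omitted}\label{s8}

\subsection{Rigid results of surgery}

\begin{lemma}\label{rigid}
Suppose that $\partial M$ is connected and has genus at least $2$. Let $\alpha\in H_4(G)$ lie outside the span of the images of $H_4(H)$, where $H$ ranges over the subgroups of $G$ generated by $d$ elements. Then there are two $N$--links that differ by a braid move but are not connected by isotopies and moves of genus at most $d$.
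\end{lemma}

\begin{proof}
By Myers \cite{Myers}, $M$ contains a null-homotopic knot $L$ whose exterior is irreducible, $\partial$--irreducible, atoroidal and anannular. Apply Thurston's hyperbolization and Dehn surgery theorems \cite{Thurston} to the double. For a large framing, $M_L$ is hyperbolic with totally geodesic boundary. By Mostow rigidity and Waldhausen's theorem \cite{Waldhausen}, a diffeomorphism of $M_L$ fixing the boundary is isotopic to an isometry. That isometry is isotopic to the identity on the boundary, so it is the identity. The isotopy can be made relative to the boundary, since $\operatorname{Diff}_0(\partial M)$ is contractible \cite{EE}.

Let $L'$ be obtained from $L$ by a braid move of class $\alpha$. By the above, every $G$--diffeomorphism $M_{L'}\to M_L$ has $\eta=\alpha$. On the other hand, by locality, a move supported in a handlebody $V$ contributes the class of a closed $4$--manifold whose fundamental group is generated by $\pi_1V$. If $V$ has genus at most $d$, this class comes from a subgroup with $d$ generators. Isotopies contribute zero. The lemma follows by additivity.
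\end{proof}

\subsection{Prescribing relators}

Fix $k\ge3$ and put $\nu=k-1$. An iterated commutator of free generators and their inverses is \emph{multilinear} if no generator occurs twice.

\begin{lemma}\label{relators}
Let $r_1,\dots,r_m$ be words in generators $y_1,\dots,y_s$, where $s\ge2$. Suppose that each is congruent modulo $\Gamma_k$ to a product of multilinear commutators of weight $\nu$. Then there is a manifold $M$, with connected boundary of genus $s$, such that
\[
\pi_1M/\Gamma_k\cong\langle y_1,\dots,y_s,z_1,\dots,z_m\mid r_1,\dots,r_m\rangle/\Gamma_k.
\]
\end{lemma}

\begin{proof}
Let $D$ have holes $y_i$ and $z_j$. We use the standard fact that the longitudes of a braid in $\Gamma_\nu\Mod(D)$ lie in $\Gamma_\nu\pi_1D$ and are additive modulo $\Gamma_k$. They are its first non-vanishing Milnor invariants; see \cite{HM}.

Let $r$ be a multilinear commutator of weight $\nu$ in the $y_i$. Pushing the hole $z_j$ along $r$ gives a braid in $\Gamma_\nu\Mod(D)$, namely the corresponding commutator of Artin generators. It becomes trivial when any one of the $\nu$ holes occurring in $r$ is filled. So each monomial in the degree $\nu$ part of the longitude of a hole $z_l$ involves all these $\nu$ generators, and hence no others. We may therefore compute this part after setting $z_j=1$. The result is $r^{\pm1}$ for $l=j$, and is trivial otherwise.

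Multiplying such braids and their inverses, we get a braid $\beta$ whose longitude at $z_j$ is $r_j$ modulo $\Gamma_k$, for each $j$. Let $a_j$ be the arcs to the holes $z_j$, perturbed to be disjoint. Attach $2$--handles to the handlebody $D\times I$ along the disjoint curves
\[
(a_j\times\{0\})\cup(\partial a_j\times I)\cup(\beta(a_j)\times\{1\}).
\]
They represent these longitudes, and their union does not separate $\partial(D\times I)$. The resulting manifold is $M$.
\end{proof}

\subsection{Proof of Theorem \ref{nogo}}

Put $p=\lfloor\nu/2\rfloor$ and $p'=\lceil\nu/2\rceil$. We construct a map of $\Sigma_g\times T^2$ whose class satisfies the hypothesis of Lemma \ref{rigid}.

\emph{The first factor.} Let $E$ be free of rank $n$. Let $U\subset\Gamma_\nu E/\Gamma_kE$ be generated by the multilinear commutators $[a,b]$ in which $a$ has weight $p$ and $b$ has weight $p'$. Its rank is at least $\binom n\nu$.

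A product of $d$ commutators in $E/\Gamma_kE$ depends only on the images of its $2d$ entries in $E/\Gamma_\nu E$. The dependence is polynomial in Mal'cev coordinates, and there are $O(n^{\nu-1})$ of these coordinates. So the elements of $U$ having a nonzero power that is such a product lie in an algebraic set of dimension $O(n^{\nu-1})$. For large $n$, we can therefore choose
\[
\omega=\prod_{i=1}^g[a_i,b_i]\in U,
\]
with factors as above, such that no nonzero power of $\omega$ is a product of $d$ commutators in $E/\Gamma_kE$.

Let $\omega_0$ be a primitive element of $\Gamma_\nu E/\Gamma_kE$ of which $\omega$ is a power. The group $Q=(E/\Gamma_kE)/\langle\omega_0\rangle$ is torsion-free. Let $e\in H^2(Q;\Q)$ be the class of this central extension. On a surface mapping to $K(Q,1)$, its value is, up to sign, the exponent of $\omega_0$ in the lifted surface relator. So $e$ is nonzero on the surface $\Sigma_g$ defined by the $a_i,b_i$.

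We claim that $e$ vanishes on every subgroup $H\subset Q$ with $d$ generators. Lift them to generators $x_1,\dots,x_d$ of a subgroup $\tilde H\subset E/\Gamma_kE$. Since $\tilde H$ is nilpotent, induction on its class shows that every element of $[\tilde H,\tilde H]$ has the form $\prod_i[u_i,x_i]$. If $e$ were nonzero on a surface in $K(H,1)$, a nonzero power of $\omega_0$ would lie in $[\tilde H,\tilde H]$. Then so would a nonzero power of $\omega$, contrary to its choice.

\emph{The second factor.} Let $E'$ be free of rank $2p'$. Let $a',b'$ be multilinear commutators of weight $p'$ in disjoint sets of generators, and put $Q'=(E'/\Gamma_kE')/\langle[a',b']\rangle$. The element $[a',b']$ is primitive in $\Gamma_\nu E'/\Gamma_kE'$ if $\nu$ is even, and trivial there if $\nu$ is odd. So $Q'$ is torsion-free. In both cases $E'/\Gamma_{2p'+1}E'$ is a central extension of $Q'$ in which $[a',b']$ has infinite order. Hence some $e'\in H^2(Q';\Q)$ is nonzero on the torus defined by $a',b'$.

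\emph{The manifold.} In $E*E'$ take the relators
\[
\prod_i[a_i,b_i],\qquad[a',b'],\qquad[u,u']\quad\bigl(u\in\{a_i,b_i\}_{i=1}^g,\ u'\in\{a',b'\}\bigr).
\]
Each is a product of multilinear commutators of weight $\nu$ or $\nu+1$. Let $M$ be given by Lemma \ref{relators}, and let $N$ be as in the theorem.

These relators are those of $\pi_1(\Sigma_g\times T^2)$, and $N\supset\Gamma_k\pi_1M$. So we have a homomorphism $\pi_1(\Sigma_g\times T^2)\to G$. Let $\alpha\in H_4(G)$ be the image of the fundamental class. The relators also hold in $Q\times Q'$, which is torsion-free and nilpotent of class at most $\nu$. As $N\subset\Gamma_k^\Q\pi_1M$, killing the $z_j$ defines a homomorphism $G\to Q\times Q'$.

The pullback of $e\times e'$ takes the value $e[\Sigma_g]\cdot e'[T^2]\ne0$ on $\alpha$. By the claim, it vanishes on every subgroup of $G$ with $d$ generators. Lemma \ref{rigid} now proves the theorem. \qed

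\subsection{Proof of Theorem \ref{closed}}

Here $G=\Z^r$ with $r=b_1(M)$, and $H_j(G)=\bigwedge^jG$. Let $\mu\in\bigwedge^3G$ be the image of $[M]$. It is also the image of $[M_L]$ for each $N$--link $L$. Consider the identity of $M_L$, with the deck transformation $z\in G$ as its lift. Its obstruction is the class of $M_L\times S^1$, with $S^1$ mapped to $z$, which is $\pm\mu\wedge z$. So if $\mu\wedge G=\bigwedge^4G$, the lift of any $G$--diffeomorphism can be changed to make $\eta=0$. By Theorem \ref{obstruction}, IHX-moves are then unnecessary.

Suppose instead that $\alpha\notin\mu\wedge G$ for some $\alpha\in\bigwedge^4G$. As in Lemma \ref{rigid}, choose a null-homotopic hyperbolic knot $L$. For a large framing, $M_L$ is hyperbolic and the core of the surgery is its unique shortest closed geodesic. Also $M_L$ is Haken, as $r\ge4$. So any $G$--diffeomorphism of $M_L$ is isotopic to an isometry, which preserves the core.

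The lifts of the core to the $G$--cover are circles, permuted freely and transitively by $G$. After composition with a deck transformation, the lifted isometry preserves one of them. A power of it is then a deck transformation preserving that circle, so it has finite order. Since $\bigwedge^4G$ is torsion-free, its obstruction is zero. Thus every $G$--diffeomorphism of $M_L$ has $\eta\in\mu\wedge G$. If $L'$ is obtained from $L$ by a braid move of class $\alpha$, every $G$--diffeomorphism $M_{L'}\to M_L$ has $\eta\in\alpha+\mu\wedge G$. Hence $L$ and $L'$ are not $\delta(N)$--equivalent, and IHX-moves are necessary.

It remains to decide when $z\mapsto\mu\wedge z$ is onto. This is automatic for $r\le3$. For $r=4$ it means that $\mu$ is primitive, which is the stated condition on cup products. For $r=5$ the map is given by a skew-symmetric matrix of odd size, so it is singular. For $r\ge6$ we have $\binom r4>r$. \qed

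\end{document}
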